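# Self-forces on self-gravitating stationary bodies in arbitrary dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a stationary, self-gravitating body in $n+1\ge4$ dimensions obeys exactly the force and torque laws of a test body in an effective field. That field is a regular, source-free solution of the full Einstein–Maxwell–scalar equations. No expansion in the mass is made, and the body may be spinning, strongly gravitating, or a black hole. We assume that its charges are not extremal, and that it is surrounded by a weak-field region in which its own field is mostly Coulombic. The effective field and the renormalized stress-energy tensor are constructed covariantly from data on one surrounding sphere. They determine the physical field near that sphere, and every suitably small test body in equilibrium arises in this way. The correspondence preserves the symplectic structure and gives an exact effective action. This extends the non-perturbative theory of static self-forces to include gravitational backreaction.

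## I. INTRODUCTION AND SUMMARY

The field acting on a massive or charged body includes the field which that body produces. Much of what is known about the resulting self-force is summarized by a principle due to Detweiler and Whiting [1]. The body moves like a test body, provided that the physical field is replaced by a regular, source-free effective field.

Harte, Flanagan, and Taylor [2] proved an exact version of this principle for static extended charges in any dimension. They showed that scalar and electromagnetic self-fields can be removed from the force law at the cost of renormalizing the stress-energy tensor. The same authors later treated dynamical charges [3]. In both works the metric is fixed, so the body does not gravitate.

Gravity is harder, because the self-field cannot be subtracted with a Green function. Harte [4] constructed an effective metric which solves the vacuum equation through linear order. Matched asymptotic expansions give a test-body description through second order in the mass [5,6]. Harte, Blanco, and Flanagan [7] showed that a nonlinear version of the principle follows if a suitable generating functional can be found, and left its construction in general relativity open. A recent account [6] notes that the extended-body approach still lacks an algorithm for the nonlinear effective metric and does not apply to black holes.

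Here we give an exact construction, with full backreaction, whenever there is a Killing vector which is timelike in a region surrounding the body. This includes the static configurations of [2] in spirit, and also allows spin, currents, and magnetic fields. The Killing vector may be the helical one of a corotating body on a circular orbit.

The idea can be seen in Newtonian gravity. Surround the body by a sphere $S$ with outward normal $\nu$. Let $\hat\phi$ be the harmonic function inside $S$ which equals the physical potential $\phi$ on $S$. Joining $\hat\phi$ to $\phi$ replaces the body by a shell of density $\sigma=\partial_\nu(\phi-\hat\phi)/4\pi$, and the net force is

$$
\mathbf F=-\oint_S\sigma\,\nabla\hat\phi\,dA-2\pi\oint_S\sigma^2\,\nu\,dA. \tag{1.1}
$$

The first term is the force on a test shell. The second is a purely normal self-pressure. It exerts no torque, and it exerts no force if $S$ is suitably centered. It can then be imitated by stresses within the shell.

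We show that each of these steps has an exact counterpart in general relativity. The results are as follows.

1. Under the assumptions of section II D, there is an exact source-free effective field and a compactly supported stress-energy tensor which is conserved in it. Dixon's test-body laws [8] therefore hold with no remainder (Theorem 1).
2. The effective variables determine the physical field near $S$. Conversely, test-body equilibrium is sufficient for the existence of a self-gravitating exterior (Theorem 2).
3. The correspondence is canonical, so the nonlinear response of a body governed by an action derives from an exact effective action (section IV B).
4. If the body's scale is separated from that of its environment, the multipole series for the force and torque converge geometrically (Theorem 3).

Section II describes the setting, and section III constructs the effective field and the effective body. Section IV treats the converse problem, and section V the multipole expansion. Section VI compares with earlier work and gives an example. Conventions and existence proofs are collected in the appendices.

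## II. THE SETTING: STATIONARY BODIES WITH BACKREACTION

### A. Field equations

Outside the body we take the Lagrangian to be $R-\nabla^a\phi\nabla_a\phi-\frac12F^{ab}F_{ab}$, in $n+1$ dimensions with $n\ge3$. Stationary fields can be written as

$$
g=-e^{2U}(dt+\alpha)^2+e^{-2U/(n-2)}\gamma,\qquad A=-\Phi\,(dt+\alpha)+\beta, \tag{2.1}
$$

where $\gamma$ is an $n$-dimensional Riemannian metric and $\alpha,\beta$ are spatial 1-forms. Set $y^A=(U,\phi,\Phi)$, $a^I=(\alpha,\beta)$, and $F^I=da^I$. The standard Kaluza–Klein reduction gives, for a region $\mathcal B$ with boundary $S$, the action

$$
I=\int_{\mathcal B}\Big(R_\gamma-G_{AB}D^iy^AD_iy^B-\tfrac12M_{IJ}F^I_{ij}F^{Jij}\Big)dV+2\oint_SH\,dA. \tag{2.2}
$$

Here $H$ is the mean curvature of $S$, and

$$
\begin{aligned}
G&=\tfrac{n-1}{n-2}\,dU^2+d\phi^2-e^{-2U}d\Phi^2,\\
M_{IJ}F^IF^J&=-\tfrac12e^{2(n-1)U/(n-2)}(d\alpha)^2+e^{2U/(n-2)}(d\beta-\Phi\,d\alpha)^2 .
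\end{aligned} \tag{2.3}
$$

Our proofs use only that $G$ and $M$ are analytic and invertible, so dilaton couplings may be included. We write $u=(y,a)$ and $\Psi=(\gamma,u)$. The flat solution is $\Psi_\flat=(\delta,0)$.

### B. Boundary data and constraints

Let $S$ have induced metric $q$, outward unit normal $\nu$, and extrinsic curvature $K$, all with respect to $\gamma$. Its *Dirichlet data* are $q$ and the pullback of $u$. For a solution in $\mathcal B$,

$$
\delta I=\oint_S(\pi\cdot\delta q+p\cdot\delta u),\qquad \pi^{ij}=Hq^{ij}-K^{ij},\qquad p=-2\,\mathsf G\dot u. \tag{2.4}
$$

Here $\dot u=(\partial_\nu y^A,\ \nu^iF^I_{ij})$, and $\mathsf G$ acts as $G_{AB}$ on the scalars and as $M_{IJ}q^{ij}$ on the 1-forms.

Now suppose only that the field equations hold near $S$. The Codazzi equation and Gauss' law state that

$$
\oint_S(\pi\cdot\mathcal L_\chi q+p\cdot\mathcal L_\chi u)=0,\qquad \oint_Sp_I^i\,\mathcal D_i\Lambda^I=0 \tag{2.5}
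$$

for all tangential vector fields $\chi$ and all functions $\Lambda^I$. The Gauss equation is

$$
\mathcal Q(\pi,p)=R_q-G_{AB}\mathcal D^iy^A\mathcal D_iy^B-\tfrac12M_{IJ}F^I_{ij}F^{Jij}, \tag{2.6}
$$

where only tangential components appear on the right, and

$$
\mathcal Q(\pi,p)\equiv\frac{(\operatorname{tr}\pi)^2}{n-2}-\pi\cdot\pi-\tfrac14\mathsf G^{-1}(p,p). \tag{2.7}
$$

Three features of these equations are essential. The constraints (2.5) are linear in the momenta. The right-hand side of (2.6) depends only on the Dirichlet data. Lastly, $\mathcal Q$ is a quadratic form, with $\partial\mathcal Q/\partial\pi=2K$ and $\partial\mathcal Q/\partial p=\dot u$.

### C. Test bodies

A stationary test body in a solution $\hat\Psi$ is described by a compactly supported linear functional $\mathcal J$ on field variations. Since (2.1) is an invertible algebraic change of variables, $\mathcal J$ defines a stress-energy tensor, a scalar density, and a current through

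$$
\mathcal J(\delta\Psi)=\int\Big(\tfrac12\hat T^{ab}\delta g_{ab}+\hat\rho\,\delta\phi+\hat J^a\delta A_a\Big)\sqrt{-\hat g}\,d^nx. \tag{2.8}
$$

We say that the body is *in equilibrium* if $\mathcal J$ annihilates every $\mathcal L_\xi\hat\Psi$ and every $\delta a^I=d\Lambda^I$. These variations comprise all time-independent spacetime diffeomorphisms and gauge transformations. Equilibrium is therefore equivalent to

$$
\hat\nabla_b\hat T^{ab}=\hat\rho\,\hat\nabla^a\hat\phi+\hat F^{ab}\hat J_b,\qquad\hat\nabla_a\hat J^a=0. \tag{2.9}
$$

A *shell* is a functional of the form $\mathcal J=\oint_S(s\cdot\delta q+\sigma\cdot\delta u)$. A normal displacement $f\nu$ gives $\delta q=2f\hat K$ and, up to a gauge transformation, $\delta u=f\dot{\hat u}$. If $(s,\sigma)$ satisfies (2.5) in place of $(\pi,p)$, it follows that

$$
\mathcal J(\mathcal L_\xi\hat\Psi)=\oint_S\big(2\hat K\cdot s+\dot{\hat u}\cdot\sigma\big)\,\xi^i\nu_i . \tag{2.10}
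$$

Two test bodies are *equivalent* if they act identically on all regular, source-free linearized fields. They then have the same multipole couplings.

Let $\psi$ be the linearized field of a test body in equilibrium inside $S$. Let $\hat\psi$ be a regular, source-free linearized field with the same Dirichlet data on $S$. The differences between their momenta define a shell, which we call the *swept shell*. Subtracting the two sets of linearized constraints shows that it is in equilibrium. It is also equivalent to the original body. Indeed, Green's identity for (2.2) expresses the body's action on a regular solution as the symplectic product of that solution with $\psi$ on $S$. The corresponding product with $\hat\psi$ vanishes, and the product with $\psi-\hat\psi$ is the action of the shell.

### D. The buffer region

Choose a length $\ell$ between the size of the body and the scale of its environment, and use units in which $\ell=1$. We assume that $\Psi$ solves the source-free equations in the region $\frac12\le r\le2$. We also assume that, in some coordinates and gauge, $\Psi=\Psi_0+\psi$ there, with the following properties.

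- **B1.** $\Psi_0$ is a regular source-free solution throughout $r\le2$, and $\|\Psi_0-\Psi_\flat\|\le\epsilon$.
- **B2.** $\psi$ is the sum of a Coulomb field $\delta y^A=Q^Ar^{2-n}$ and a remainder $\psi'$, where $0<|Q|\le\epsilon$ and $\|\psi'\|\le\epsilon|Q|$.
- **B3.** $|G(Q,Q)|\ge\eta|Q|^2$ for some fixed $\eta>0$, where $G$ is evaluated at $y=0$.

The norm is defined in appendix A.

B1 and B2 describe the usual buffer region of matched asymptotic expansions. For a body of size $R_{\rm b}$ in a field varying on the scale $L$, one expects $\epsilon\sim R_{\rm b}/\ell+\ell/L$. B3 excludes extremal bodies, meaning those for which two distant copies exert no leading-order force on each other. It holds automatically for an uncharged mass.

Nothing is assumed about $r<\frac12$, and no relation is imposed between $|Q|$ and the strength of the external field. The field $\Psi_0$ is used only in estimates. It does not enter any of the definitions below.

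## III. EFFECTIVE FIELDS AND FORCES

### A. The effective field and the self-pressure

Given a sphere $S$ around the body, we define the *effective field* $\hat\Psi$ to be the regular source-free solution on a ball whose Dirichlet data agree with those of $\Psi$ on $S$. Lemma 1 in appendix B shows that it exists and is unique when the data are nearly flat.

Write $[\pi]=\pi-\hat\pi$ and $[p]=p-\hat p$. These jumps describe the Israel shell [9] which joins $\hat\Psi$ to $\Psi$. The two fields share their Dirichlet data, so the jumps satisfy (2.5), and $\mathcal Q(\pi,p)=\mathcal Q(\hat\pi,\hat p)$. Expanding the last equality about $(\hat\pi,\hat p)$ gives exactly

$$
2\hat K\cdot[\pi]+\dot{\hat u}\cdot[p]=\mathcal P,\qquad\mathcal P\equiv-\mathcal Q([\pi],[p]). \tag{3.1}
$$

Comparison with (2.10) shows that the Israel shell fails to be a test body in $\hat\Psi$ only because of the normal *self-pressure* $\mathcal P$. This is the analog of the last term in (1.1).

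### B. Renormalizing the stress

We would like to cancel $\mathcal P$ by adding a surface stress $t^{ij}$ with $\mathcal D_jt^{ij}=0$ and $2\hat K\cdot t=-\mathcal P$. On a nearly round surface, this can be done with small stresses only if the force and torque due to $\mathcal P$ are both controlled. We remove the torque condition by restricting the shape of $S$.

Let $\Delta$ be the Laplacian of $q$. If $q$ is near the unit round metric $q_0$, then $-\Delta$ has $n$ eigenvalues $\mu_m$ near $n-1$, with eigenfunctions $Y_m$. Let $\Pi_q$ be the orthogonal projection onto their span. We call $S$ *normalized* if

$$
\mathcal G(q)\equiv(1-\Pi_q)(R_q-R_0)=0,\qquad R_0\equiv(n-1)(n-2). \tag{3.2}
$$

Equivalently, $R_q=R_0+\sum_mc_mY_m$ for some constants $c_m$. This condition is intrinsic, so it holds in $\hat\Psi$ whenever it holds in $\Psi$. Lemma 2 in appendix C shows that the normalized spheres near $r=1$ form an $n$-parameter family $S_z$, where $z$ is approximately the position of the center.

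Given a function $\lambda$ with $\Pi_q\lambda=0$, define $w_m$ by $(\Delta+\mu_m)w_m=-\lambda$ and $\Pi_qw_m=0$. Then set

$$
t^{ij}[\lambda]\equiv\mathcal D^i\mathcal D^j\lambda-q^{ij}\Delta\lambda-\lambda R_q^{ij}-\sum_mc_m\Big[\mathcal D^{(i}w_m\mathcal D^{j)}Y_m-\tfrac12q^{ij}\mathcal D_k(w_m\mathcal D^kY_m)\Big]. \tag{3.3}
$$

This generalizes the Airy stress function of membrane theory. Appendix C shows that on a normalized sphere,

$$
\oint_St[\lambda]\cdot\delta q=\oint_S\lambda\,\delta\mathcal G\qquad\text{for all }\delta q. \tag{3.4}
$$

Taking $\delta q=\mathcal L_\chi q$ gives $\delta\mathcal G=\chi^i\mathcal D_i\mathcal G=0$. Hence $t[\lambda]$ is divergence-free.

By Lemma 3, there is a unique pair $(\lambda,b)$ with $\Pi_q\lambda=0$, $\Pi_qb=b$, and

$$
2\hat K\cdot t[\lambda]+\mathcal P=b. \tag{3.5}
$$

We define the *effective body* $\mathcal J$ to be the shell

$$
s=[\pi]+t[\lambda],\qquad\sigma=[p]. \tag{3.6}
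$$

It satisfies (2.5). Equations (2.10), (3.1), and (3.5) then give

$$
\mathcal J(\mathcal L_\xi\hat\Psi)=\oint_Sb\;\xi^i\nu_i\qquad\text{for every }\xi. \tag{3.7}
$$

All remaining self-interaction is thus contained in the $n$ numbers which specify $b$. We call $S$ *centered* if $b=0$. The derivation of (3.7) uses no weak-field assumption, and applies whenever the equations defining $\hat\Psi$ and $\lambda$ can be solved.

### C. The exact force law

**Theorem 1.** *For every $\eta>0$ there are $\epsilon_0,z_0>0$ with the following property. If B1–B3 hold with $\epsilon\le\epsilon_0$, exactly one of the normalized spheres $S_z$ with $|z|\le z_0$ is centered. On that sphere, the effective body (3.6) satisfies the conservation laws (2.9) exactly in the source-free field $\hat\Psi$. Moreover, $z=O(\epsilon/\eta)$, $t=O(|Q|^2)$, and $\hat\Psi=\Psi_0+O(|Q|)$ up to diffeomorphism and gauge.*

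*Proof.* Lemmas 1 and 2 define the jumps as an analytic function $\mathsf D(\Psi,z)$ of any nearly flat $\Psi$, whether or not it is a solution. The uniqueness in Lemma 1 implies that $\mathsf D(\Psi_0,z)=0$. Integrating the derivative of $\mathsf D$ from $\Psi_0$ to $\Psi_0+\psi$ and using B1 and B2, we find that $\mathsf D(\Psi,z)$ equals the derivative of $\mathsf D$ at $\Psi_\flat$ applied to the Coulomb field, up to an error $O(\epsilon|Q|)$.

That derivative is elementary. In flat space, $S_z$ is a unit sphere with center $c=z+O(|z|^2)$. At linear order the Coulomb field does not affect $\gamma$, $S_z$, or $a^I$. Furthermore, $y-\hat y$ is $Q$ times the Dirichlet Green function of the ball, whose normal derivative is the Poisson kernel. Hence

$$
[p]_A=2(n-2)\,G_{AB}Q^B\,\frac{1-|c|^2}{|\nu+c|^n}+O(\epsilon|Q|), \tag{3.8}
$$

and all other jumps are $O(\epsilon|Q|)$. Substituting into (3.1),

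$$
\mathcal P=(n-2)^2G(Q,Q)\big[1-2n\,z\cdot x+O(|z|^2)\big]+O(\epsilon|Q|^2),
$$

where $x$ is the unit radial vector.

For a round sphere in flat space, $2\hat K\cdot t[\lambda]=-2(n-2)(\Delta+n-1)\lambda$, which has no dipole part. Lemma 3 therefore gives $b=\Pi_q\mathcal P+O(\epsilon|Q|^2)$. Let $\Pi_0$ be the projection onto dipoles on the coordinate sphere. Using B3,

$$
\Pi_0b=-2n(n-2)^2G(Q,Q)\,\big[z\cdot x+O(|z|^2+\epsilon/\eta)\big]. \tag{3.9}
$$

Since $\Pi_q$ is close to $\Pi_0$, the function $b$ vanishes if and only if $\Pi_0b$ does.

These estimates hold for complex $z$ in a fixed ball, so Cauchy's inequality also bounds the derivative of the error in (3.9). Choose $z_0$ small, and then choose $\epsilon_0\ll\eta z_0$. The equation $b=0$ becomes a fixed-point problem for a contraction on $|z|\le z_0$. It has a unique solution, which is real and $O(\epsilon/\eta)$.

Equation (3.7) now gives (2.9). The bound on $t$ follows from $\mathcal P=O(|Q|^2)$. The bound on $\hat\Psi$ follows by comparing the effective fields of $\Psi$ and $\Psi_0$ at the same $z$. ∎

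For any spacetime vector field $\xi^a$, define the generalized momentum $\hat P_t(\xi)=\int\hat T^{ta}\xi_a\sqrt{-\hat g}\,d^nx$. Theorem 1 implies that

$$
\frac{d\hat P_t(\xi)}{dt}=\int\Big(\tfrac12\hat T^{ab}\mathcal L_\xi\hat g_{ab}+\hat\rho\,\mathcal L_\xi\hat\phi+\hat F_{ab}\,\xi^a\hat J^b\Big)\sqrt{-\hat g}\,d^nx. \tag{3.10}
$$

This is the generalized force law of [2], with the metric now also replaced by an effective one. Choosing generalized Killing fields for $\xi^a$ gives the Mathisson–Papapetrou–Dixon equations in $\hat g_{ab}$.

The centering condition plays the role of a center-of-mass condition. It uses the $n$ parameters $z$, and (3.9) shows that at leading order it places the center on the body. No parameter is adjusted to obtain the $\frac12n(n-1)$ torque equations.

### D. Properties of the effective variables

*Covariance and quasilocality.* The definitions of $S$, $\hat\Psi$, and $\mathcal J$ refer only to $\ell$, the Killing vector, and the physical fields near $S$. The effective body is supported on $S$.

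*Test-body limit.* To first order in $\psi$, both $\mathcal P$ and $t$ vanish, and the displacement of $S_z$ acts as a diffeomorphism. Thus (3.6) reduces to the swept shell of section II C. At this order, the effective body is equivalent to the physical one.

*Charges.* Let $\delta_0u$ be a symmetry of (2.2) which leaves $\gamma$ fixed. Applying (2.4) to $\hat\Psi$ gives $\oint\hat p\cdot\delta_0u=0$, so $\oint\sigma\cdot\delta_0u=\oint p\cdot\delta_0u$. The symmetries $\delta_0\phi=1$ and $(\delta_0\Phi,\delta_0\beta)=(1,\alpha)$ show that the total scalar and electric charges are not renormalized.

## IV. EQUIVALENCE WITH THE TEST-BODY PROBLEM

A conserved source would be of little interest if it had lost information about the body. We now show that no information about the exterior is lost, and that the Einstein equations impose no further equilibrium conditions.

### A. Reconstructing the physical field

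**Theorem 2.** *Let $\epsilon_0$ be sufficiently small.*

*(a) In the setting of Theorem 1, the pair $(\hat\Psi,\mathcal J)$ determines $\Psi$ near $S$, up to diffeomorphism and gauge.*

*(b) Let $\Psi_0$ satisfy B1. Let $\psi$ be the linearized field of a test body in equilibrium in $\Psi_0$, supported in $r<\frac12$, and suppose that $\psi$ satisfies B2 and B3. Then there is an exact solution in a neighborhood of a normalized, centered sphere whose effective field is $\Psi_0$ and whose effective body is equivalent to the given one.*

*Proof.* Let $(s,\sigma)$ be a shell of size $O(|Q|)$, in equilibrium on a normalized sphere in $\hat\Psi$. Consider the momenta

$$
\pi=\hat\pi+s-t[\lambda],\qquad p=\hat p+\sigma. \tag{4.1}
$$

They satisfy (2.5) for every $\lambda$. Equilibrium gives $2\hat K\cdot s+\dot{\hat u}\cdot\sigma=0$. By the expansion which led to (3.1), they therefore satisfy (2.6) if and only if $b=0$ in

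$$
2\hat K\cdot t[\lambda]-\mathcal Q\big(s-t[\lambda],\sigma\big)=b. \tag{4.2}
$$

Lemma 3 and the contraction mapping theorem show that (4.2) has a unique small solution $(\lambda,b)$ with $\Pi_q\lambda=0$ and $\Pi_qb=b$. That solution is $O(|Q|^2)$.

For (a), the physical $\lambda$ solves (4.2). It is therefore determined by $(\hat\Psi,\mathcal J)$, and so are the Cauchy data (4.1). The sphere and the fields are analytic. In Gaussian coordinates and radial gauge, the Cauchy data consequently determine the solution near $S$.

For (b), take $\hat\Psi=\Psi_0$. On each of its normalized spheres $S_z$, let $(s,\sigma)$ be the swept shell of $\psi$. The required field $\hat\psi$ is obtained by differentiating the solution map of Lemma 1. This shell obeys the estimates (3.8), so the $b$ obtained from (4.2) again has the form (3.9). It vanishes for exactly one small $z$.

For that $z$, the data (4.1) satisfy all of the nonlinear constraints. They are analytic by the regularity statements in Lemmas 1–3. The Cauchy–Kovalevskaya theorem then gives an exact solution near $S_z$. Its Dirichlet data are those of $\Psi_0$, and (4.2) is its equation (3.5) with $b=0$. Its effective body is therefore $(s,\sigma)$. ∎

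### B. An exact effective action

Consider a smooth family of solutions satisfying the assumptions of Theorem 1, and identify their centered spheres with one another. Each sphere is normalized, so $\delta\mathcal G=0$. Equation (3.4) then gives $\oint t\cdot\delta q=0$. If $\hat I$ denotes the action (2.2) of the effective field, (2.4) and (3.6) yield

$$
\oint_S(\pi\cdot\delta q+p\cdot\delta u)=\delta\hat I+\mathcal J(\delta\hat\Psi). \tag{4.3}
$$

Take a second variation and antisymmetrize. The left-hand side becomes the symplectic form of the physical Cauchy data. The right-hand side becomes the canonical form in which $\mathcal J$ is conjugate to $\hat\Psi$. The map to effective variables is therefore canonical.

If the body is governed by an action principle, the left-hand side of (4.3) is the variation of the on-shell action $I_{\rm body}$ of everything inside $S$. Then

$$
\delta(I_{\rm body}-\hat I)=\mathcal J(\delta\hat\Psi). \tag{4.4}
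$$

Along equilibrium configurations, the renormalized sources are thus the derivatives of a single functional with respect to the effective fields. This holds to all orders in the body's mass and in the tidal field.

## V. MULTIPOLE EXPANSIONS

Describe $\hat\Psi$ in the harmonic coordinates of Lemma 1, in which $S$ is the unit sphere. For a field $X$, let $X_l$ denote the part lying in irreducible representations of $SO(n)$ whose highest weight has first entry $l$. For a scalar, this is the usual $2^l$-pole part.

Absorb the area element into $\mathcal J$. For each Euclidean translation or rotation $\xi$, the equilibrium condition becomes

$$
\sum_{l=0}^\infty\mathcal J_l\big((\mathcal L_\xi\hat\Psi)_l\big)=0. \tag{5.1}
$$

The effective body has radius $\ell$, which may be much larger than $R_{\rm b}$. One might worry that this slows the convergence of (5.1). The next result shows that it need not.

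**Theorem 3.** *In the setting of Theorem 1, suppose that for some $\kappa<1$,*

$$
\sum_l\kappa^{-l}\|(\Psi_0-\Psi_\flat)_l\|\le\epsilon,\qquad\sum_l\kappa^{-l}\|\psi'_l\|\le\epsilon|Q|. \tag{5.2}
$$

*Then for unit translations and rotations, the $l$th term of (5.1) is bounded by $C(l+1)^{n-2}\,\epsilon|Q|\,\kappa^{2l-1}$. The constant $C$ depends only on $n$ and $\eta$.*

*Proof.* Let $\mathcal R_\theta$ be a rotation through the angle $\theta$ in any 2-plane. Then $\mathcal R_\theta X_l$ is a trigonometric polynomial in $\theta$ of degree at most $l$. Bernstein's inequality gives $\|\mathcal R_\theta X_l\|\le\kappa^{-l}\|X_l\|$ in the strip $|\operatorname{Im}\theta|\le\ln(1/\kappa)$. By (5.2), the rotated fields obey the bounds in B1 and B2 on $\frac12\le r\le2$ throughout that strip, with the same $Q$. Also, $\mathsf D(\mathcal R_\theta\Psi_0,z)$ vanishes for real $\theta$, and hence for all $\theta$ in the strip.

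The construction in the proof of Theorem 1 uses only these facts and the analytic implicit function theorem. Its output is therefore holomorphic in the strip, with $\mathcal J=O(|Q|)$ and $\hat\Psi-\Psi_\flat=O(\epsilon)$. For real $\theta$, that output is the rotation of the original one. It follows that the Fourier component of $\mathcal R_\theta\mathcal J$ proportional to $e^{il\theta}$ has $L^2$ norm $O(|Q|\kappa^l)$.

Now average the projection onto that Fourier component over all 2-planes. By Schur's lemma, the average acts as a constant on each irreducible representation. On those of order $l$, the constant is at least $1/d_l$, where $d_l$ is their largest dimension. For tensors of rank at most two on the sphere, $d_l=O((l+1)^{n-2})$. Thus

$$
\|\mathcal J_l\|_{L^2}\le Cd_l^{1/2}|Q|\kappa^l .
$$

The same argument applies to $\mathcal R_\theta\mathcal L_\xi\hat\Psi=\mathcal L_{\mathcal R_\theta\xi}\mathcal R_\theta(\hat\Psi-\Psi_\flat)$. Since $\mathcal R_\theta\xi=O(1/\kappa)$ in the strip, it gives

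$$
\|(\mathcal L_\xi\hat\Psi)_l\|_{L^2}\le Cd_l^{1/2}\epsilon\,\kappa^{l-1}.
$$

Multiplying the two bounds completes the proof. ∎

Condition (5.2) is an assumption expressing separation of scales. For linear fields it holds with $\kappa\sim\max(R_{\rm b}/\ell,\ \ell/L)$. The choice $\ell\sim\sqrt{R_{\rm b}L}$ then gives $\kappa^2\sim R_{\rm b}/L$, which is the convergence ratio for a test body of the true size.

As an illustration, consider a static body and keep only the monopole part of $\sigma$. Define $E=-\oint\sigma_U$, $e=-\oint\sigma_\Phi$, and $e_\phi=\oint\sigma_\phi$. With $\hat N=e^{\hat U}$ and angle brackets denoting averages over $S$, (5.1) reduces to

$$
E\,\langle\partial_i\ln\hat N\rangle\simeq e_\phi\langle\partial_i\hat\phi\rangle-e\,\langle\partial_i\hat\Phi\rangle. \tag{5.3}
$$

This is the monopole holding-field relation of [2]. The lapse now includes the body's gravitational self-interaction.

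## VI. COMPARISON WITH PREVIOUS WORK AND AN EXAMPLE

### A. Related constructions

For a linear field on a fixed metric, our effective field is obtained by subtracting the field generated by the Dirichlet Green function of the ball. That Green function is symmetric, and differs from the Hadamard parametrix by a smooth function. The dependence on $\ell$ is thus analogous to the propagator freedom emphasized in [2].

Reference [7] asks that an effective description be covariant, quasilocal, source-free, and trivial in the test-body limit. Section III meets these requirements for stationary systems, with the last understood up to equivalence of sources.

Several ingredients have earlier origins. The junction relations behind (3.1) are due to Israel [9], and the momenta (2.4) are the reduced form of the Brown–York tensor [10]. Oltean *et al.* [11] used that tensor on rigid quasilocal frames to derive the first-order self-force. They also use the term "self-pressure," for a contribution to their perturbative force. Danielsson and Giri [12] used a regular vacuum ball with matching boundary metric as a reference for rotating shells. Fixing a center by a finite-dimensional reduction is familiar from constant-mean-curvature foliations [13].

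What is added here is the stress renormalization (3.3)–(3.6), which turns a self-gravitating shell into an exact test body, together with Theorems 1–3.

### B. Schwarzschild spacetime

Let $n=3$, and let $m$ be the mass expressed as a length. Then

$$
\gamma=dr^2+r(r-2m)\,d\Omega^2,\qquad e^{2U}=1-2m/r.
$$

We restore $\ell$ in this example. The sphere with $r(r-2m)=\ell^2$ is normalized, and its effective field is flat with constant lapse. The jumps are

$$
[\pi]^{ij}=d\,q^{ij},\qquad d\equiv\frac{r-m-\ell}{\ell^2},\qquad[p]_U=-\frac{4m}{\ell^2}.
$$

The self-pressure is $\mathcal P=2m^2/\ell^4-2d^2$. Since $(r-m)^2=\ell^2+m^2$, this equals $4d/\ell=2\hat K\cdot[\pi]$, which confirms (3.1).

Equation (3.5) is solved by $\lambda=d\,\ell^2$ and $b=0$. Hence $t^{ij}=-d\,q^{ij}$ and $s^{ij}=0$. The effective body is a shell of dust at rest in flat spacetime. Its Killing energy is $-\oint\sigma_U=16\pi m$, which is the ADM mass in our units.

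The renormalization has removed exactly the stresses which support the Israel shell against its own gravity. In this example the construction works for every $r>2m$, far outside the weak-field regime of Theorem 1.

## VII. DISCUSSION

Stationary self-gravitating bodies obey test-body laws exactly, in an effective field which solves the nonlinear source-free equations. Only exterior data are used, so material bodies and black holes are treated alike.

The result has definite limits.

- It requires a Killing vector, and so says nothing about radiation reaction.
- Unlike [2], it requires $n\ge3$ and a source-free buffer region.
- It excludes extremal charges, for which the leading term in (3.9) vanishes.
- The effective field depends on $\ell$ and contains an image field of order $|Q|$. We do not claim that it equals the Detweiler–Whiting field.

The algebra leading to (3.1) applies equally to a timelike tube in a dynamical spacetime. A dynamical version of Theorem 1 would, however, require control of the timelike Dirichlet problem [14] and of the hyperbolic counterpart of (3.5). We have not attempted this.

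## APPENDIX A: NOTATION AND CONVENTIONS

We use units with $16\pi G_{\rm Newton}=c=1$. Indices $a,b$ refer to spacetime and $i,j,k$ to space. The derivatives $\nabla$, $D$, and $\mathcal D$ belong to $g$, $\gamma$, and $q$. Surface integrals use the area element of $q$ unless otherwise stated. Round spheres have positive extrinsic curvature. Hats denote effective quantities.

We fix an integer $k\ge4$ and write $C^k$ for the Hölder space $C^{k,1/2}$. The norm $\|\cdot\|$ is the supremum over a fixed, thin, rotation-invariant complex neighborhood of the region concerned. This norm is natural because solutions are analytic in harmonic coordinates and Lorenz gauge. It makes evaluation of a field on a variable surface an analytic operation.

We use Morrey's regularity theorems [15]. They state that sufficiently differentiable solutions of analytic elliptic systems are analytic, and that this remains true up to the boundary for analytic elliptic boundary conditions.

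## APPENDIX B: EXISTENCE OF THE EFFECTIVE FIELD

The Dirichlet problem for the Einstein equations is not elliptic [16]. It is nevertheless known to be better behaved when $\pi^{ij}$ is definite [14,17]. We give a direct proof of the case needed here.

The proof relies on the following result of Anderson ([16], Proposition 3.1 and Theorem 1.2). The linearized Einstein operator in harmonic gauge defines an elliptic boundary value problem of Fredholm index zero when one prescribes, on the boundary, the gauge vector, the trace-free part of $\delta q$, and $\delta H$.

**Lemma 1.** *Let $(q,u)$ be sufficiently close to $(q_0,0)$ in $C^{k+1}\times C^k$. There is a source-free solution on the closed unit ball, close to $\Psi_\flat$ in $C^k$, with these Dirichlet data. It is unique among such solutions, up to diffeomorphisms and gauge transformations which are trivial on the boundary. In harmonic coordinates and Lorenz gauge, it depends analytically on the data. It is analytic up to the boundary if the data are analytic.*

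*Proof.* We omit hats on interior quantities.

**1. A reduced problem.** Let $W^i=\gamma^{jk}\Gamma^i_{jk}$. In the trace-reversed Einstein equation, replace $R_{ij}$ by $R_{ij}-D_{(i}W_{j)}$. Add $M_{IJ}D_jD^ia^J_i$ to the Maxwell operator $D^i(M_{IJ}F^J_{ij})$.

Let $\hat q$ be the induced metric, and define $w$ by $\operatorname{tr}_{q_0}\hat q=(1+w)\operatorname{tr}_{q_0}q$. Let $\mathcal E$ be the expression for the scalar curvature of $\hat q$ obtained by solving (2.6). It contains only first derivatives of the fields. On the boundary, prescribe $u$ and impose

$$
D^ia^I_i=0,\qquad W^i=0,\qquad\hat q=(1+w)q,\qquad\Pi_0w=0,\qquad(1-\Pi_0)(\mathcal E-R_q)=0. \tag{B1}
$$

Since $R_q\in C^{k-1}$, these equations define an analytic map between the usual Hölder spaces, with no loss of derivatives.

**2. Its linearization is invertible.** At $\Psi_\flat$ the fields decouple. The scalars satisfy the Dirichlet problem for the Laplacian. The 1-forms satisfy the Hodge Laplace equation with relative boundary conditions, which is invertible on a ball.

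For the metric perturbation $h$, we have $\delta\mathcal E=2(n-2)\delta H$. The problem is therefore Anderson's, with $n$ scalar conditions removed and $n$ others added. Its index is zero, so it suffices to show that its kernel is trivial.

Let $h$ lie in the kernel. It is smooth, and its components are harmonic. The linearized $W^i$ is harmonic and vanishes on the boundary, so it vanishes everywhere. Thus $h$ is linearized Ricci-flat. The linearized Gauss equation on the boundary is then

$$
\delta\mathcal E=\delta R_{\hat q}=-(n-2)(\Delta+n-1)w.
$$

The right-hand side has no dipole part, while (B1) says that the left-hand side is a pure dipole. Both vanish. Since $\Pi_0w=0$, we obtain $w=0$. The tangential part of $h$ therefore vanishes on the boundary.

Let $\mathcal W_{ikjm}$ be the linearized Riemann tensor of $h$. Passing to linearized Riemann normal coordinates gives $h=\tilde h+\mathcal L_\xi\delta$, where

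$$
\tilde h_{ij}(x)=-2\int_0^1\tau(1-\tau)\,\mathcal W_{ikjm}(\tau x)\,x^kx^m\,d\tau .
$$

The tensor $\mathcal W$ is trace-free and, by the Bianchi identity, divergence-free. Hence $\tilde h$ is trace-free and divergence-free, and $x^i\tilde h_{ij}=0$. Its restriction to the unit sphere is transverse-traceless.

On the sphere, write $\xi=f\nu+\chi$. The boundary condition reads $\tilde h+2fq_0+\mathcal L_\chi q_0=0$. Transverse-traceless tensors are $L^2$-orthogonal to the last two terms, so $\tilde h$ vanishes on the sphere. Its components are harmonic, because it is transverse-traceless and linearized Ricci-flat. Thus $\tilde h=0$ everywhere.

It follows that $\chi$ is a conformal Killing field of the sphere and that $f=-\mathcal D_i\chi^i/(n-1)$. Every such pair is the restriction of a Euclidean Killing field. Subtracting that field, we may take $\xi=0$ on the boundary. The gauge condition says that the components of $\xi$ are harmonic, so $\xi=0$ and $h=0$.

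The analytic implicit function theorem now gives a unique small solution of the reduced problem.

**3. The reduced solution solves the original problem.** The divergence of the modified Maxwell equation is $D^j(M_{IJ}D_jD^ia^J_i)=0$. Together with (B1), it implies $D^ia^I_i=0$, because the operator is close to a constant invertible matrix times the Laplacian. The matter equations therefore hold, and the matter stress tensor is conserved.

The Bianchi identity now gives $D^2W_i+R_{ij}W^j=0$. The curvature is small and $W=0$ on the boundary, so $W=0$. The Einstein equation holds, and consequently $\mathcal E=R_{\hat q}$. The remaining boundary conditions become

$$
(1-\Pi_0)\big(R_{(1+w)q}-R_q\big)=0,\qquad\Pi_0w=0.
$$

One solution is $w=0$. At $q_0$, the linearization in $w$ is $-(n-2)(\Delta+n-1)$, which is invertible on functions with no dipole part. There is thus no other small solution, and $\hat q=q$.

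**4. Uniqueness and regularity.** Any nearly flat solution can be put into harmonic coordinates and Lorenz gauge by solving Dirichlet problems which leave the boundary data unchanged. It then satisfies the reduced problem, whose small solution is unique. Analyticity up to the boundary, for this problem and for its linearization, follows from Morrey's theorems. ∎

## APPENDIX C: NORMALIZED SPHERES AND MEMBRANE STRESSES

The projection $\Pi_q$ is a contour integral of the resolvent of $-\Delta$ around $n-1$. It therefore depends analytically on $q$, even where the eigenvalues $\mu_m$ cross.

**Lemma 2.** *Let $\|\Psi-\Psi_\flat\|$ and $z$ be sufficiently small. There is a unique small $f\in C^{k+2}$ such that $\Pi_0f=z\cdot x$ and the surface $r=1+f$ is normalized. It is an analytic function on the sphere, and it depends analytically on $(\Psi,z)$.*

*Proof.* The geometric Gauss equation expresses $R_q$ using at most two derivatives of $f$. Hence $(1-\Pi_0)\mathcal G(q)$ is an analytic function of $(\Psi,f)$, with values in $(1-\Pi_0)C^k$. It vanishes if and only if $\mathcal G$ does, because $1-\Pi_0$ is injective on the range of $1-\Pi_q$.

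At $(\Psi_\flat,0)$, its derivative with respect to $f$ is $-2(n-2)(\Delta+n-1)$. This is invertible on functions with no dipole part, so the implicit function theorem applies.

The functions $(f,Y_m)$ satisfy $R_q=R_0+\sum c_mY_m$ and $(\Delta+\mu_m)Y_m=0$. This is an analytic second-order system whose principal symbol is triangular and invertible. Its solutions are analytic. ∎

We next derive (3.4). At a normalized metric,

$$
\delta\mathcal G=(1-\Pi_q)\,\delta R_q-\sum_mc_m\,(\delta\Pi_q)Y_m .
$$

Using $\delta R_q=\mathcal D^i\mathcal D^j\delta q_{ij}-\Delta\operatorname{tr}\delta q-R_q^{ij}\delta q_{ij}$ and integrating against $\lambda$ gives the first three terms of (3.3).

Varying the identity $\Delta\Pi_q=\Pi_q\Delta$ shows that

$$
(-\Delta-\mu_m)(1-\Pi_q)(\delta\Pi_q)Y_m=(1-\Pi_q)(\delta\Delta)Y_m.
$$

Hence $\oint\lambda\,(\delta\Pi_q)Y_m=\oint w_m\,(\delta\Delta)Y_m$. Substituting

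$$
(\delta\Delta)Y=-\mathcal D_i(\delta q^{ij}\mathcal D_jY)+\tfrac12\mathcal D^i(\operatorname{tr}\delta q)\,\mathcal D_iY,
$$

where the indices of $\delta q_{ij}$ are raised with $q$, and integrating by parts gives the sum in (3.3). This argument also shows that $t[\lambda]$ does not depend on the choice of eigenbasis, and that it is analytic in $q$.

**Lemma 3.** *Let $q$ be normalized, and let $(q,\hat K)$ be sufficiently close to $(q_0,q_0)$ in $C^{k+1}\times C^{k-1}$. Then the map*

$$
(\lambda,b)\mapsto2\hat K\cdot t[\lambda]-b
$$

*is an isomorphism from $(1-\Pi_q)C^{k+1}\times\operatorname{ran}\Pi_q$ onto $C^{k-1}$. Its inverse is uniformly bounded and depends analytically on $(q,\hat K)$. If the data are analytic, so are the solutions of (3.5) and the small solutions of (4.2).*

*Proof.* At $(q_0,q_0)$, all $c_m$ vanish and $R_q^{ij}=(n-2)q^{ij}$. The map is then

$$
(\lambda,b)\mapsto-2(n-2)(\Delta+n-1)\lambda-b,
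$$

which is invertible. For nearby data, identify the domains using the projections. The map is a small bounded perturbation of this one, and a Neumann series gives the inverse.

Both (3.5) and (4.2) are elliptic in $\lambda$, the latter because its nonlinear terms are small. They involve at most first derivatives of the $w_m$. Together with $(\Delta+\mu_m)w_m=-\lambda$, each forms an analytic elliptic system, and Morrey's theorem applies. ∎
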